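\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbQ{\mathbb Q}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\vol{\operatorname{vol}}
\newcommand\one{\mathbf 1}
\newcommand\ee{\mathbf e}
\newcommand\ii{\mathrm i}
\newcommand\cC{\mathcal C}
\newcommand\eps{\varepsilon}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\saw[1]{(\!(#1)\!)}
\newcommand\Saw[1]{\Bigl(\!\!\Bigl(#1\Bigr)\!\!\Bigr)}
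\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\dd{\,\mathrm d}

\begin{document}
\title[Asymptotic bias for arbitrary party sizes]
{Asymptotic bias of election methods for arbitrary party sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ seats be distributed by a linear divisor method or a quota method
among parties of fixed sizes, with $N$ large and random. Janson found the
limit distribution and the mean of the seat excesses when the sizes are
linearly independent over $\bbQ$. We find both for all sizes, and we
determine the exact order of the error in the generic limit law.

For divisor methods the bias has a closed formula, with one correction for
each pair of parties. For quota methods it is a sum over all linear relations
between the sizes, and computing it is \#P-hard for every rational quota
parameter except that of Hamilton's method.
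\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

A proportional election method replaces the ideal seat numbers
$Np_1,\dots,Np_m$ by integers with sum $N$. The errors cannot be avoided in a
single election, but one may ask whether they cancel in the long run, or
whether some parties gain systematically. See Balinski and Young \cite{BY}
for the methods and their history.

The classical way to make the question precise is to take the party sizes
$p_i$ at random; see P\'olya \cite{Polya}, Schuster, Pukelsheim, Drton and
Draper \cite{SPDD}, Drton and Schwingenschl\"ogl \cite{DS}, and Heinrich,
Pukelsheim and Schwingenschl\"ogl \cite{HPS}. Janson \cite{J} instead fixed
the sizes and averaged over $N$. He found the limit distribution of the
error for each party, and showed that its mean, the bias, is
\begin{equation}\label{generic}
 (\beta-\tfrac12)(mp_i-1)\qquad\text{and}\qquad\gamma\Bigl(p_i-\frac1m\Bigr)
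\end{equation}
for the $\beta$-linear divisor method and the $\gamma$-quota method,
respectively. These theorems assume that $p_1,\dots,p_m$ are linearly
independent over $\bbQ$, which never holds for sizes that come from vote
counts. For dependent sizes, \cite[Section 11]{J} explains why limits still
exist. It also shows that \eqref{generic} remains true for rational sizes if
$2\beta\in\bbZ$ or $\gamma=0$, and that it can fail otherwise. General
formulas for the bias and the distribution are asked for in
\cite[Problems 11.5 and 11.6]{J}. (All numbers refer to the first arXiv
version of \cite{J}.)

We remove the independence assumption, for all $\beta$ and $\gamma$, and
solve these two problems for all real sizes. We also give a finite form of
Janson's limit theorems, with an error that is uniform in the sizes and the
method. The two families of methods turn out to be quite different. For a
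divisor method the bias of a party can be read off from $m-1$ greatest common
divisors. For Droop's method, and for the other quota methods with rational
$\gamma\ne0$, no efficiently computable formula exists unless
$\mathrm{FP}=\#\mathrm P$. Along the way we prove the conjecture in
\cite[Remark 3.1]{J} and solve \cite[Problems 3.18, 8.5 and 10.4]{J}.

Our starting point is that the vector of errors is the orbit of a translation
of a torus, read in a fundamental domain which is a projection of a cube.
This geometry is not new. For divisor methods it is the standard description
of billiard words in a cube \cite{AMST,Bar}; see Berth\'e, Carton,
Chevallier, Steiner and Yassawi \cite{BCCSY} for a version close to ours. For
quota methods the domain is the Voronoi cell of the root lattice $A_{m-1}$
\cite[Chapters 20--21]{CS}. Conze, Janson and \"Oberg \cite{CJO} study Frege's
method through the same translation, and point out that the methods of
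D'Hondt and Sainte-Lagu\"e define similar dynamical systems. Jones, Ohlinger
and Wilson \cite{JOW} use pairs of parties and common divisors of the votes to
describe and count the periodic seat sequences of linear divisor methods. Our
error estimate adapts the argument by which Pillichshammer and Sonnleitner
\cite{PS,SP} compare the isotropic discrepancy of a lattice with its spectral
test.

Section~\ref{Snot} contains definitions and Section~\ref{Smain} the main
results, which are proved in Sections \ref{SpfL}--\ref{SpfH}.
Section~\ref{Sapp} gives an application to apparentements.

\section{Notation}\label{Snot}

There are $m\ge2$ parties, with sizes $p=(p_1,\dots,p_m)$, where $p_i>0$ and
$\sum_ip_i=1$. Party $i$ gets $s_i$ of the $N$ seats, and its \emph{seat
excess} is $\Delta_i:=s_i-Np_i$. The vector $\Delta$ lies in
\[
 H:=\Bigl\{x\in\bbR^m:\sum_ix_i=0\Bigr\}.
\]
Let $A:=H\cap\bbZ^m$. Volume in $H$ is Lebesgue measure in any $m-1$ of the
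coordinates, so the torus $H/A$ has volume 1. We write $\one:=(1,\dots,1)$,
and $\ee_1,\dots,\ee_m$ for the standard basis. For $k\in\bbZ^m$, let
$\bar k:=\frac1m\sum_ik_i$ and $\tilde k:=k-\bar k\one$. The fractional part
of $x$ is $\{x\}$. The sawtooth function is $\saw x:=\{x\}-\frac12$ for
$x\notin\bbZ$, and $\saw x:=0$ for $x\in\bbZ$.

An integer vector $s$ with sum $N$ is \emph{admissible} under the following
conditions.
\begin{itemize}
\item The \emph{$\beta$-linear divisor method}: for some real $t$, we have
$tp_i-\beta\le s_i\le tp_i-\beta+1$ for all $i$. The values
$\beta=1,\frac12,0$ give the methods of Jefferson/D'Hondt,
Webster/Sainte-Lagu\"e and Adams.
\item The \emph{$\gamma$-quota method}: for some real $\alpha$, we have
$(N+\gamma)p_i-\alpha\le s_i\le(N+\gamma)p_i-\alpha+1$ for all $i$. The values
$\gamma=0,1$ give the methods of Hamilton/Hare and Droop.
\end{itemize}
If several vectors are admissible (a tie), one is chosen uniformly at random.
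We use these definitions for every $N$. For some parameters the usual
conventions differ from them for finitely many $N$, which does not affect any
limit.

To treat both families together, define $w\in\bbR^m$ and $c\in H$ by
\begin{equation}\label{wc}
\begin{aligned}
 w_i&:=p_i, & c_i&:=(\beta-\tfrac12)(mp_i-1) &&\text{(divisor methods)},\\
 w_i&:=1/m, & c_i&:=\gamma(p_i-1/m) &&\text{(quota methods)}.
\end{aligned}
\end{equation}
Thus $c_i$ is the bias in \eqref{generic}. Let $K$ be the set of all $x\in H$
such that, for some real $\tau$,
\begin{equation}\label{K}
 |x_i-c_i-\tau w_i|\le\tfrac12,\qquad i=1,\dots,m.
\end{equation}
We call such a $\tau$ a \emph{parameter} of $x$. The substitutions
$t=N+\tau+m(\beta-\frac12)$ and $\alpha=\frac12+(\gamma-\tau)/m$ show that $s$
is admissible if and only if $s-Np\in K$. We have
\begin{equation}\label{proj}
 K=c+\Pi\bigl([-\tfrac12,\tfrac12]^m\bigr),\qquad
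 \Pi(u):=u-\Bigl(\sum_iu_i\Bigr)w,
\end{equation}
so $K$ is a convex polytope, symmetric about $c$. Eliminating $\tau$ from
\eqref{K}, we see that $K$ is defined by the inequalities
\begin{equation}\label{facets}
 \frac{x_j-c_j-\frac12}{w_j}\le\frac{x_l-c_l+\frac12}{w_l},\qquad j\ne l.
\end{equation}

An interior point of $K$ has an interval of parameters, and a boundary point
has exactly one. For a boundary point $x$, let $n_\pm\ge1$ be the number of
$i$ with $x_i-c_i-\tau w_i=\pm\frac12$, and put
\begin{equation}\label{omega}
 \omega(x):=\binom{n_++n_-}{n_+}^{-1}.
\end{equation}
Let $\omega:=1$ in the interior of $K$ and $\omega:=0$ outside $K$.

The arithmetic of $p$ enters through the lattice of \emph{relations} and its
dual group,
\[
 R:=\{k\in\bbZ^m:k\cdot p=0\},\qquad
 \Gamma:=\{x\in H:k\cdot x\in\bbZ\text{ for all }k\in R\}.
\]
The group $\Gamma$ contains $A$. It is a locally finite union of parallel
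affine subspaces of dimension $m-1-\operatorname{rank}R$. Let $\lambda$ be
Lebesgue measure on these subspaces (counting measure if they are points),
normalised so that $\Gamma/A$ has mass 1. Finally, let $X$ be uniformly
distributed on $K$.

\section{Main results}\label{Smain}

We let $N$ run through a sequence of positive integer random variables such
that
\begin{equation}\label{N}
 \E e^{\ii N\theta}\to0\qquad\text{for every }\theta\in(0,2\pi).
\end{equation}
The basic example, which is the one treated in \cite{J}, is $N$ uniform on
$\{1,\dots,N_0\}$ with $N_0\to\infty$.

\subsection{The limit distribution}
The results in this subsection hold for both families of methods. They are
proved in Section~\ref{SpfL}.

\begin{theorem}\label{TL}
Let $p$ be arbitrary and assume \eqref{N}. Then $\Delta$ converges in
distribution, with all moments, to the probability measure
\begin{equation}\label{mu}
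 \dd\mu(x):=\omega(x)\dd\lambda(x).
\end{equation}
In particular, the following hold.
\begin{enumerate}
\item[(i)] If $p_1,\dots,p_m$ are rational, with least common denominator $L$,
then $\mu$ gives mass $\omega(x)/L$ to each point $x$ of the lattice
$\{s-(\sum_is_i)p:s\in\bbZ^m\}$.
\item[(ii)] If $p_1,\dots,p_m$ are linearly independent over $\bbQ$, then
$\Delta\dto X$.
\end{enumerate}
\end{theorem}

We write $b_i:=\int x_i\dd\mu(x)=\lim\E\Delta_i$ for the \emph{asymptotic
bias}.

\begin{remark}\label{RX}
Let $U_1,\dots,U_m$ be uniform on $(0,1)$ and let $\P(J=j)=w_j$, with all
variables independent. Put $V_i:=U_i$ for $i\ne J$ and $V_J:=0$. By
Lemma~\ref{LX} below, we may take
\begin{equation}\label{Xrep}
 X_i=c_i+\tfrac12(1-mw_i)+w_i\sum_{j=1}^mV_j-V_i .
\end{equation}
For divisor methods this is the limit in \cite[Theorem 3.7]{J}. For quota
methods it reads $X_i=\gamma(p_i-\frac1m)+\frac1m\sum_jV_j-V_i$ with $J$
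uniform, which answers \cite[Problem 3.18]{J}.

That \eqref{N} suffices in (ii) was conjectured in \cite[Remark 3.1]{J}.
Condition \eqref{N} is also necessary for convergence to $\mu$ for all $p$,
because $e^{2\pi\ii\Delta_1}=e^{-2\pi\ii Np_1}$.
\end{remark}

The map $x\mapsto-x$ preserves $\lambda$, and replacing $\beta$ by $1-\beta$
or $\gamma$ by $-\gamma$ replaces $\omega(x)$ by $\omega(-x)$. This gives the
following corollary.

\begin{corollary}\label{Csym}
For every $p$, the change $\beta\to1-\beta$ or $\gamma\to-\gamma$ reflects
both $\mu$ and the law of $X$ in the origin. In particular, the methods of
Webster and Hamilton are asymptotically unbiased for every $p$.
\end{corollary}

It follows that $-\min_i\Delta_i/p_i$ for Adams's method has the same limit
distribution as $\max_i\Delta_i/p_i$ for Jefferson's method. This answers
\cite[Problem 10.4]{J} affirmatively.

A single relation changes the limit distribution of every party, including
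the parties that do not appear in the relation.

\begin{theorem}\label{Tnec}
Fix $i$ and assume \eqref{N}. Then $\Delta_i\dto X_i$ if and only if
$p_1,\dots,p_m$ are linearly independent over $\bbQ$.
\end{theorem}

The next theorem measures how large the change is, and how large $N_0$ has to
be. Define
\[
 h(N_0):=\min_{k\in\bbZ^m\setminus\{0\}}
 \max\bigl(\|k\|_\infty,\,N_0|k\cdot p|\bigr),\qquad
 h(\infty):=\min_{k\in R\setminus\{0\}}\|k\|_\infty,
\]
with $h(\infty):=\infty$ if $R=\{0\}$. Note that $h(N_0)\to h(\infty)$ as
$N_0\to\infty$.

\begin{theorem}\label{Trate}
There is a constant $C_m$, depending only on $m$, such that the following
holds for all $p$, $\beta$ and $\gamma$. The suprema are over convex Borel
sets $\cC$.
\begin{enumerate}
\item[(i)] Let $N$ be uniform on $\{N_1+1,\dots,N_1+N_0\}$ and let
$T:=(N-N_1)/N_0$. If $U$ is uniform on $(0,1)$ and independent of $X$, then
\[
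 \frac1{(2m+3)h(N_0)}\le
 \sup_{\cC}\bigl|\P\bigl((T,\Delta)\in\cC\bigr)-\P\bigl((U,X)\in\cC\bigr)\bigr|
 \le\frac{C_m}{h(N_0)}.
\]
In particular, $|\E\Delta_i-c_i|\le mC_m/h(N_0)$.
\item[(ii)] The limit distribution satisfies
\[
 \frac1{(2m+3)h(\infty)}\le\sup_{\cC}|\mu(\cC)-\P(X\in\cC)|
 \le\frac{C_m}{h(\infty)}.
\]
\end{enumerate}
\end{theorem}

The lower bound in (i) concerns the pair $(T,\Delta)$; we do not claim it for
$\Delta$ alone.

\subsection{Divisor methods}
If $p_j/p_i$ is rational, let $g_{ij}$ be the largest real number of which
both $p_i$ and $p_j$ are integer multiples. For sizes $p_i=v_i/V$ given by
vote counts, $g_{ij}=\gcd(v_i,v_j)/V$. The proofs for this subsection are in
Section~\ref{SpfD}.

\begin{theorem}\label{TD}
For the $\beta$-linear divisor method and every $p$,
\begin{equation}\label{td}
 b_i=(\beta-\tfrac12)(mp_i-1)
 +\sum_{j:\,p_j/p_i\in\bbQ}g_{ij}\Saw{\beta\,\frac{p_j-p_i}{g_{ij}}}.
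\end{equation}
\end{theorem}

Thus only the ratios $p_j/p_i$ matter. If they are irrational for all
$j\ne i$, then $b_i=c_i$, whatever other relations there are. For vote counts,
$|b_i-c_i|\le\frac1{2V}\sum_{j\ne i}\gcd(v_i,v_j)$.

\begin{corollary}\label{CD}
\textup{(i)} For given $m$ and $\beta$, we have $b=c$ for all $p$ if and only
if $2\beta\in\bbZ$.

\textup{(ii)} For given $p$, we have $b=c$ for all $\beta$ if and only if no
two unequal sizes have a rational ratio.
\end{corollary}

\begin{example}
Take the Danish method, $\beta=\frac13$, and $p=(\frac34,\frac14)$. Then
\eqref{td} gives $b_1=-\frac1{12}+\frac14\saw{-\frac23}=-\frac18$. Indeed,
$\Delta_1$ has period 4 and takes the values
$\frac14,-\frac12,-\frac14,0$.
\end{example}

The proof also applies to the methods of Huntington and Dean, which have the
divisors $d(r)=\sqrt{r(r-1)}$ and $d(r)=2r(r-1)/(2r-1)$. They are
asymptotically unbiased for independent sizes \cite[Appendix A]{J}, but in
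contrast to Webster's method, they are not unbiased for all sizes.

\begin{theorem}\label{THD}
For Huntington's and Dean's methods, with $N$ uniform on $\{m,\dots,N_0\}$ and
$N_0\to\infty$,
\[
 \E\Delta_i\to\frac12\sum_jg_{ij}\sgn(p_j-p_i),
\]
where we sum over the $j$ such that $p_j/p_i$ is a quotient of two odd
integers.
\end{theorem}

\subsection{Quota methods}
If $p_j-p_i$ is rational, let $q_{ij}\ge1$ be its denominator in lowest terms.
For $k\in\bbZ^m$ with $\bar k\notin\bbZ$, define
\begin{equation}\label{phi}
 \varphi_i(k):=\frac{(-1)^{m+k_1+\dots+k_m}}{2m\pi^{m-1}}\cdot
 \frac{\sin^{m-2}(\pi\bar k)\,\sin(2\pi\gamma\bar k)}{\prod_{l\ne i}(k_l-\bar k)}.
\end{equation}
The following theorem is proved in Section~\ref{SpfQ}.

\begin{theorem}\label{TQ}
For the $\gamma$-quota method and every $p$,
\begin{multline}\label{tq}
 b_i=\gamma\Bigl(p_i-\frac1m\Bigr)
 +\frac1m\sum_{j:\,p_j-p_i\in\bbQ}\frac{\saw{\gamma q_{ij}(p_j-p_i)}}{q_{ij}}\\
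 +\lim_{\eps\downarrow0}\sum_{k\in R,\ \bar k\notin\bbZ}
 \varphi_i(k)\,e^{-\eps|\tilde k|^2}.
\end{multline}
\end{theorem}

For Droop's method the first sum vanishes, and thus $b=c$ whenever $m$ divides
$2\sum_lk_l$ for every relation $k$. In general, relations between any number
of parties contribute.

\begin{example}
Consider Droop's method with $m=3$. Suppose that $R=\bbZ k$, where
$\sigma:=k_1+k_2+k_3$ is not divisible by 3. For $3\nmid n$, \eqref{phi} gives
$\varphi_i(nk)=9/\bigl(8\pi^2n^2\prod_{l\ne i}(3k_l-\sigma)\bigr)$. The sum of
$n^{-2}$ over all such integers $n$ is $8\pi^2/27$, so
\[
 b_i=p_i-\frac13+\frac1{3\prod_{l\ne i}(3k_l-\sigma)}.
\]
If $p_3=\frac12$ and $p_1$ is irrational, then $k=(1,1,-1)$, and $b_3=\frac14$
while $c_3=\frac16$. All ratios $p_j/p_i$ with $j\ne i$ are irrational here,
so $b=c$ for every linear divisor method. If instead $k=(a,-a-1,0)$ with
$a\ge1$, then $b_1-c_1=-1/(9a+6)$ and $h(\infty)=a+1$. Hence the order $1/h$
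in Theorem~\ref{Trate} is attained by the bias itself.
\end{example}

One would like to sum \eqref{tq} in a form as simple as \eqref{td}, and to
have similar formulas for the probabilities in Theorem~\ref{TL}(i). The last
theorem, proved in Section~\ref{SpfH}, shows that neither can be expected.
The input consists of $m$ and positive vote counts $v_1,\dots,v_m$ written in
binary, and $p_i=v_i/\sum_jv_j$. Hardness refers to polynomial-time Turing
reductions.

\begin{theorem}\label{TH}
\textup{(i)} Fix a rational $\gamma\ne0$. Computing $b_1$ for the
$\gamma$-quota method is \textup{\#P}-hard.

\textup{(ii)} Fix $\beta$. Computing $\mu\{x:x_1=a\}$ for the $\beta$-linear
divisor method, for a given rational $a$, is \textup{\#P}-hard.
\end{theorem}

In contrast, $b_1=0$ for $\gamma=0$, and for rational $\beta$ the bias
\eqref{td} is computed in polynomial time by Euclid's algorithm. So the
complexity of the bias is determined for every method with a rational
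parameter. Note that Theorem~\ref{TH} concerns exact values, and that $m$ is
unbounded in it.

\section{Proofs for the limit distribution}\label{SpfL}

\begin{lemma}\label{Ltile}
For every $y\in H$, the set $K\cap(y+A)$ is non-empty, and each of its points
$x$ has $\omega(x)=1/|K\cap(y+A)|$.
\end{lemma}

\begin{proof}
For real $\tau$, consider the $z\in\bbZ^m$ with
$|y_i+z_i-c_i-\tau w_i|\le\frac12$ for all $i$. Outside a discrete set of
$\tau$ there is exactly one such $z$, and its sum increases from $-\infty$ to
$\infty$ with $\tau$. At an exceptional $\tau$ some coordinates increase by 1,
and each of them may take either value. Hence every integer occurs as the
sum, and the sum 0 gives a point $y+z\in K\cap(y+A)$.

Suppose that $x,x'\in K\cap(y+A)$ have parameters $\tau<\tau'$. Then
$x_i-x_i'\le1+(\tau-\tau')w_i<1$. These differences are integers with sum 0,
so $x=x'$. Consequently, if $x$ is an interior point, then it is the only
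point. If $x$ is a boundary point, then all the points have the same parameter
$\tau$. They are obtained by choosing which $n_+$ of the $n_++n_-$ extreme
coordinates of $x-c-\tau w$ are to equal $+\frac12$. The result follows from
\eqref{omega}.
\end{proof}

In particular $\vol K=1$. For a function $f$ on $H$, put
\begin{equation}\label{F}
 F(y):=\sum_{z\in A}\omega(y+z)f(y+z),\qquad y\in H/A.
\end{equation}
As $s$ runs through the integer vectors with sum $N$, the vector $s-Np$ runs
through $y_N+A$, where $y_N:=N(\ee_1-p)\in\Gamma$. Thus Lemma~\ref{Ltile}
gives
\begin{equation}\label{cond}
 \E\bigl(f(\Delta)\mid N\bigr)=F(y_N).
\end{equation}

\begin{lemma}\label{LX}
The vector $c+\Pi(\frac12\one-V)$, whose coordinates are given by
\eqref{Xrep}, is uniformly distributed on $K$.
\end{lemma}

\begin{proof}
A parameter $\tau$ of $x\in K$ is the smallest one exactly when
$u:=x-c-\tau w$ has a coordinate equal to $\frac12$. Hence $u\mapsto c+\Pi(u)$
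is a bijection from the union of the $m$ facets $\{u_j=\frac12\}$ of the cube
onto $K$. On the $j$th facet, in the coordinates with indices $l\ne j$, this
affine map has determinant $1-\sum_{l\ne j}w_l=w_j$. The vector
$\frac12\one-V$ lies on the $j$th facet with probability $w_j$, and is then
uniform on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TL}]
Every character of the compact group $\Gamma/A$ extends to $H/A$, and so has
the form $y\mapsto e^{2\pi\ii k\cdot y}$ with $k\in\bbZ^m$. Its value at $y_N$
is $e^{-2\pi\ii Nk\cdot p}$. If $k\cdot p\in\bbZ$, then
$k-(k\cdot p)\one\in R$, and the character is trivial on $\Gamma$. Otherwise
it is non-trivial, and its expectation at $y_N$ tends to 0 by \eqref{N}. Hence
$y_N$ converges in distribution to Haar measure on $\Gamma/A$. We note also
that
\begin{equation}\label{ann}
 e^{2\pi\ii k\cdot y}\text{ is trivial on }\Gamma\iff k\in R+\bbZ\one.
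\end{equation}

The value $\omega(x)$ depends only on which of the inequalities
\eqref{facets} are strict, which are equalities, and which fail. Each of the
hyperplanes given by equality in \eqref{facets} either contains a given
component of $\Gamma$ or meets it in a $\lambda$-null set. Therefore the
restriction of $\omega$ to $\Gamma$ is locally constant $\lambda$-almost
everywhere. If $f$ is continuous, it follows that the restriction of $F$ to
$\Gamma/A$ is bounded and almost everywhere continuous. By \eqref{cond},
\[
 \E f(\Delta)=\E F(y_N)\to\int_{\Gamma/A}F\dd\lambda
 =\int_\Gamma f\omega\dd\lambda.
\]
This proves convergence in distribution and of moments.

The argument shows that the points $y_N$, $N\ge1$, are dense in $\Gamma/A$. In
case (i) they form a cyclic group of order $L$, which thus equals $\Gamma/A$.
In case (ii) we have $\Gamma=H$, and $\lambda$ is the volume.
\end{proof}

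\begin{proof}[Proof of Theorem~\ref{Tnec}]
Sufficiency is Theorem~\ref{TL}(ii). Suppose that $R\ne\{0\}$. Only finitely
many components of $\Gamma$ meet $K$, and on each of them $\omega$ is almost
everywhere constant on the intersection with $K$. So $\mu$ is a finite linear
combination of Lebesgue measures on convex polytopes of dimension at most
$m-2$. The volume of the part of a polytope where $x_i\ge a$ is a piecewise
polynomial function of $a$, of degree at most the dimension. Hence
$\mu\{x_i\ge a\}$ is piecewise polynomial of degree at most $m-2$.

On the other hand, $\Pi(u)_i=(1-w_i)u_i-w_i\sum_{l\ne i}u_l$ has no zero
coefficient. Thus $x_i$ attains its maximum $a_0$ on $K$ at a single vertex.
For $a$ slightly less than $a_0$, it follows that $\P(X_i\ge a)$ is a positive
multiple of $(a_0-a)^{m-1}$. The two distributions are therefore different.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trate}]
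(i) Write $h:=h(N_0)\ge1$. In the $m$-dimensional Euclidean space
$\bbR\times H$, consider the lattice
\[
 \Lambda:=\Bigl\{\Bigl(\frac1{N_0}\sum_is_i,\ s-p\sum_is_i\Bigr):s\in\bbZ^m\Bigr\}.
\]
A fundamental domain has volume $1/N_0$. The inner product of the point given
by $s$ with $(N_0\,k\cdot p,\tilde k)$ is $k\cdot s$, so the latter vectors,
for $k\in\bbZ^m$, form the dual lattice. Since
\[
 |k_l|\le|k_l-k\cdot p|+|k\cdot p|\le2\|\tilde k\|_\infty+N_0|k\cdot p|,
\]
every non-zero dual vector has length at least $h/3$. By Banaszczyk's
transference theorem \cite{Ban}, the covering radius of an $m$-dimensional
lattice times the length of the shortest non-zero dual vector is at most
$m/2$. Hence $\Lambda$ has covering radius $\rho\le3m/(2h)$.

Let $\Lambda':=\Lambda-(N_1/N_0,0)$, and let $\cC'$ be a convex subset of
$[0,1]\times K$. The union of the Voronoi cells of the points of
$\Lambda'\cap\cC'$ differs from $\cC'$ only within distance $\rho$ of
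$\partial\cC'$. By \eqref{proj}, $K$ has diameter at most $\sqrt2\,m$. So
Steiner's formula, and the monotonicity of surface area for convex sets, show
that this neighbourhood of $\partial\cC'$ has volume $O_m(\rho)$. Thus
\begin{equation}\label{count}
 \bigl|N_0^{-1}|\Lambda'\cap\cC'|-\vol\cC'\bigr|\le C_m/h.
\end{equation}
By \eqref{cond}, $(T,\Delta)$ takes each value $(t,x)\in\Lambda'$ with
$0<t\le1$ with probability $\omega(x)/N_0$. Hence $N_0\P((T,\Delta)\in\cC)$
lies between the numbers of points of $\Lambda'$ in
$\cC\cap((0,1]\times\operatorname{int}K)$ and in $\cC\cap((0,1]\times K)$.
Both sets are convex and have volume $\P((U,X)\in\cC)$, so \eqref{count} gives
the upper bound. The bound for the mean follows by integrating the difference
of the distribution functions, since $x_i$ ranges over an interval of length
at most $m$ on $K$.

For the lower bound, let $k$ attain the minimum defining $h$, and put
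\[
 \ell(t,x):=k\cdot x+(N_1+N_0t)\,k\cdot p .
\]
Then $\ell(T,\Delta)=k\cdot s\in\bbZ$. The function $\ell$ is not constant on
$\bbR\times H$, so almost surely $\ell(U,X)\notin\bbZ$. By \eqref{proj}, its
range on $[0,1]\times K$ has length
\[
 \sum_l|k_l-k\cdot w|+N_0|k\cdot p|\le(2m+1)h.
\]
Thus at most $(2m+3)h$ of the open slabs $\{n<\ell<n+1\}$, $n\in\bbZ$, meet
$[0,1]\times K$. One of them contains $(U,X)$ with probability at least
$1/((2m+3)h)$, and it never contains $(T,\Delta)$.

(ii) We may assume $R\ne\{0\}$. Let $N_0\to\infty$ in (i) and use
Theorem~\ref{TL}. We get $\mu(\cC)\le\P(X\in\cC)+C_m/h(\infty)$ for open
convex $\cC$, and $\mu(\cC)\ge\P(X\in\cC)-C_m/h(\infty)$ for closed convex
$\cC$. For a general convex $\cC$, apply these bounds to its open outer and
closed inner parallel sets, and use $\P(X\in\partial\cC)=0$. The lower bound
follows as in (i), now with a shortest relation $k$ and $\ell(x):=k\cdot x$,
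which is an integer on $\Gamma$.
\end{proof}

\section{Proofs for divisor methods}\label{SpfD}

\begin{proof}[Proof of Theorem~\ref{TD}]
By Theorem~\ref{TL}, we may take $N$ uniform on $\{1,\dots,N_0\}$. As in
\cite[Section 4]{J}, we award the seats one at a time. Party $j$ gets its
$r$th seat at time $t_{jr}:=d(r)/p_j$, where $d(r):=r-1+\beta$, and
simultaneous seats are awarded in uniformly random order. For every large $N$
this gives a uniformly random admissible vector.

Fix $i$. Let $N_r$ be the house size at which party $i$ gets its $r$th seat,
and let $\eps_r:=N_r-r/p_i$. Since $\Delta_i$ is bounded, $\eps_r=O(1)$. We
have
\[
 \sum_{N=1}^{N_0}s_i(N)=\sum_{r\ge1}(N_0+1-N_r)_++O(1)
 =\sum_{1\le r\le p_iN_0}\Bigl(N_0+1-\frac r{p_i}-\eps_r\Bigr)+O(1),
\]
because the last two sums differ in $O(1)$ terms, each by $O(1)$. Moreover,
$\sum_{1\le r\le p_iN_0}(N_0-r/p_i)=\frac12p_iN_0^2-\frac12N_0+O(1)$.
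Subtracting $p_iN_0(N_0+1)/2$, we obtain
\begin{equation}\label{sumD}
 \sum_{N=1}^{N_0}\Delta_i(N)
 =-\frac{1-p_i}2N_0-\sum_{1\le r\le p_iN_0}\eps_r+O(1).
\end{equation}

Let $r$ be large. Then $N_r=r+\sum_{j\ne i}S_{jr}$, where $S_{jr}$ is the
number of seats of party $j$ when party $i$ gets its $r$th seat. Put
\begin{equation}\label{yjr}
 y_{jr}:=p_jt_{ir}+1-\beta .
\end{equation}
If $y_{jr}\notin\bbZ$, then $S_{jr}=\floor{y_{jr}}$. Otherwise the two parties
get seats simultaneously, and $S_{jr}$ equals $y_{jr}$ or $y_{jr}-1$ with
probability $\frac12$ each. In both cases
$\E S_{jr}=y_{jr}-\frac12-\saw{y_{jr}}$. Since
$r+\sum_{j\ne i}y_{jr}=t_{ir}+m(1-\beta)$, we get
\[
 p_i\E\eps_r=(\beta-1)(1-mp_i)-\frac{m-1}2p_i-p_i\sum_{j\ne i}\saw{y_{jr}}.
\]
Inserting this in \eqref{sumD} gives
\begin{equation}\label{bav}
 b_i=c_i+p_i\sum_{j\ne i}\lim_{n\to\infty}\frac1n\sum_{r=1}^n\saw{y_{jr}}.
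\end{equation}

If $p_j/p_i$ is irrational, then $y_{jr}$ is uniformly distributed modulo 1,
and the limit is 0. If $p_j/p_i=a/q$ in lowest terms, then
\[
 y_{jr}=\frac aq(r-1)+\beta\,\frac{a-q}q+1 .
\]
The identity $\sum_{\nu=0}^{q-1}\saw{x+\nu/q}=\saw{qx}$ shows that the limit
is $\saw{\beta(a-q)}/q$. Finally, $p_i/q=g_{ij}$ and $a-q=(p_j-p_i)/g_{ij}$.
Thus \eqref{bav} yields \eqref{td}, in which the term $j=i$ is 0.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CD}]
The numbers $(p_j-p_i)/g_{ij}$ are integers, and $\saw x=0$ when $2x\in\bbZ$.
This gives sufficiency in both parts.

For necessity in (i), take $p_1=2p_2$ and $p_j/p_1\notin\bbQ$ for $j\ge3$.
Then $b_1-c_1=p_2\saw{-\beta}$, which vanishes only if $2\beta\in\bbZ$. For
(ii), take a class of commensurable sizes that are not all equal, and let
$p_i$ be the largest of them. As $\beta\downarrow0$, $b_i-c_i$ tends to
$\frac12\sum g_{ij}>0$, summed over the $j$ in the class with $p_j<p_i$.
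\end{proof}

\begin{proof}[Proof of Theorem~\ref{THD}]
We compare with Webster's method, for which the bias is 0. A seat that
Webster's method awards to party $j$ at time $t$ is now awarded at time
\[
 \sqrt{t^2-1/(4p_j^2)}\qquad\text{or}\qquad t-1/(4p_j^2t),
\]
respectively. In both cases the new time is $t+o(1)$, and for fixed $t$ it is
strictly increasing in $p_j$. In particular, $\eps_r$ is still bounded and
\eqref{sumD} still holds. Define $y_{jr}$ by \eqref{yjr} for Webster's method.
For large $r$, the number $S_{jr}$ changes by at most 1, and only if $y_{jr}$
is within $o(1)$ of an integer.

If $p_j/p_i$ is irrational, these $r$ have density 0. If $p_j/p_i=a/q$ in
lowest terms, then $y_{jr}=(a(2r-1)+q)/(2q)$, so only the $r$ with
$y_{jr}\in\bbZ$ matter. They exist only if $a$ and $q$ are odd, and then they
have density $1/q$. For these $r$ the smaller party now goes first, so
$\E S_{jr}$ changes by $-\frac12\sgn(p_j-p_i)$. By \eqref{sumD}, this changes
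the bias by $\frac12(p_i/q)\sgn(p_j-p_i)$, and $p_i/q=g_{ij}$.
\end{proof}

\section{Proofs for quota methods}\label{SpfQ}

Here $w=\frac1m\one$. Fix $i$, and define for $k\in\bbZ^m$
\[
 I(k):=\E\bigl[(X_i-c_i)\sin\bigl(2\pi k\cdot(X-c)\bigr)\bigr].
\]

\begin{lemma}\label{LI}
If $\bar k\notin\bbZ$, then
\begin{equation}\label{I1}
 I(k)=\frac{(-1)^{m+k_1+\dots+k_m}\sin^{m-2}(\pi\bar k)}
 {2m\pi^{m-1}\prod_{l\ne i}(k_l-\bar k)}.
\end{equation}
If $\tilde k=n(\ee_i-\ee_j)$ with $j\ne i$ and $n\in\bbZ\setminus\{0\}$, then
$I(k)=-1/(2\pi mn)$. For all other $k$ with $\bar k\in\bbZ$, we have $I(k)=0$.
\end{lemma}

\begin{proof}
Let $\psi(x):=\sin(\pi x)/(\pi x)$. For $\xi\in H$ we have
$\xi\cdot\Pi(u)=\xi\cdot u$, so Lemma~\ref{LX} gives
\begin{equation}\label{Phi}
 \Phi(\xi):=\E\cos\bigl(2\pi\xi\cdot(X-c)\bigr)
 =\frac1m\sum_{j=1}^m\cos(\pi\xi_j)\prod_{l\ne j}\psi(\xi_l).
\end{equation}
Let $\eta:=\ee_i-\frac1m\one\in H$. Then $\eta\cdot x=x_i$ on $H$, and hence
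$\partial_\eta\Phi(\tilde k)=-2\pi I(k)$.

Suppose that $\bar k\notin\bbZ$. Near $\xi=\tilde k$ we can write
\[
 \Phi(\xi)=\frac1m\prod_l\psi(\xi_l)\cdot\sum_j\pi\xi_j\cot(\pi\xi_j).
\]
At $\xi=\tilde k$ all $\xi_j$ are congruent to $-\bar k$ modulo 1. Since
$\sum_j\xi_j=\sum_j\eta_j=0$, the last sum vanishes there, and its derivative
along $\eta$ is $-\pi^2\tilde k_i/\sin^2(\pi\bar k)$. Thus
\[
 I(k)=\frac{\pi\tilde k_i}{2m\sin^2(\pi\bar k)}\prod_l\psi(\tilde k_l),
\]
and \eqref{I1} follows from
$\sin(\pi\tilde k_l)=(-1)^{k_l+1}\sin(\pi\bar k)$.

Suppose that $\bar k\in\bbZ$. Clearly $I(k)=0$ if $\tilde k=0$. Otherwise
$\tilde k$ is an integer vector with at least two non-zero coordinates. If it
has at least three, then every term in \eqref{Phi} has two vanishing factors,
and $I(k)=0$. If $\tilde k=n(\ee_a-\ee_j)$, then only the terms with indices
$a$ and $j$ contribute to the derivative. Since $\psi'(n)=(-1)^n/n$, we get
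$\partial_\eta\Phi(\tilde k)=(\eta_a-\eta_j)/(mn)$. This is 0 if
$i\notin\{a,j\}$, and $1/(mn)$ if $a=i$; the case $j=i$ reduces to $a=i$ by
changing the sign of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TQ}]
Take $f(x):=x_i-c_i$ in \eqref{F}, so that
$b_i-c_i=\int_{\Gamma/A}F\dd\lambda$. The group $\Gamma$ may meet the
discontinuities of $F$ in a set of positive measure. We therefore smooth $F$
in a way that reproduces the rule for ties.

Let $G_\eps$ be the Gaussian vector in $H$ with
$\E e^{2\pi\ii\xi\cdot G_\eps}=e^{-\eps|\xi|^2}$ for $\xi\in H$. Its
coordinates are exchangeable and almost surely distinct. We claim that
\begin{equation}\label{angle}
 \P(x+G_\eps\in K)\to\omega(x)\qquad\text{as }\eps\downarrow0,
 \text{ for every }x\in H.
\end{equation}
This is clear unless $x\in\partial K$. In that case \eqref{facets} shows that,
for small $u\in H$, we have $x+u\in K$ exactly when $u_j\le u_l$ for each of
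the $n_+$ indices $j$ and each of the $n_-$ indices $l$ counted in
\eqref{omega}. By exchangeability, $G_\eps$ satisfies these inequalities with
probability $\omega(x)$. This proves \eqref{angle}.

Since $\omega$ equals the indicator of $K$ outside a set of volume 0, it
follows that $F_\eps(y):=\E F(y+G_\eps)$ converges boundedly to $F(y)$ for
every $y$. The function $F_\eps$ has the absolutely convergent Fourier series
\[
 F_\eps(y)=\sum_{k\in\bbZ^m/\bbZ\one}\widehat F(k)\,
 e^{-\eps|\tilde k|^2}e^{2\pi\ii k\cdot y},
\]
where, by the symmetry of $K$ about $c$,
\[
 \widehat F(k)=\E\bigl[(X_i-c_i)e^{-2\pi\ii k\cdot X}\bigr]
 =-\ii e^{-2\pi\ii k\cdot c}I(k).
\]
We integrate over $\Gamma/A$. By \eqref{ann}, only the classes of the $k\in R$
remain, and these classes are distinct because $R\cap\bbZ\one=\{0\}$. For
$k\in R$ we have $k\cdot c=-\gamma\bar k$. Taking real parts, we obtain
\begin{equation}\label{bsum}
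 b_i-c_i=\lim_{\eps\downarrow0}\sum_{k\in R}
 \sin(2\pi\gamma\bar k)\,I(k)\,e^{-\eps|\tilde k|^2}.
\end{equation}

By \eqref{I1}, the terms with $\bar k\notin\bbZ$ form the last sum in
\eqref{tq}. The remaining non-zero terms have
$k=n(\ee_i-\ee_j)+\bar k\one$ with $\bar k\in\bbZ$. Such a $k$ belongs to $R$
if and only if $\bar k=n(p_j-p_i)$, which requires that $p_j-p_i\in\bbQ$ and
$n=\nu q_{ij}$ with $\nu\in\bbZ$. For given $j$, these terms contribute
\[
 -\frac1{mq_{ij}}\sum_{\nu=1}^\infty
 \frac{\sin\bigl(2\pi\nu\gamma q_{ij}(p_j-p_i)\bigr)}{\pi\nu}\,
 e^{-2\eps q_{ij}^2\nu^2}.
\]
Now $-\sum_{\nu\ge1}\sin(2\pi\nu x)/(\pi\nu)=\saw x$ for every $x$. By Abel
summation, the contribution tends to
$\saw{\gamma q_{ij}(p_j-p_i)}/(mq_{ij})$. Hence the last limit in \eqref{tq}
exists, and \eqref{tq} holds.
\end{proof}

\section{Proof of hardness}\label{SpfH}

Brightwell and Winkler \cite{BW} proved that counting the linear extensions of
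a finite partial order is \#P-complete. We encode a partial order in the party
sizes.

Let $\prec$ be a partial order on $\{1,\dots,n\}$ with $\rho\,n!$ linear
extensions. We may assume that some two elements are comparable. Make a list
of $r$ pairs consisting of all $(a,a')$ with $a\prec a'$. Repetitions are
allowed, so $r$ can be made larger than any given constant. For
$\xi\in\bbR^n$, let $D(\xi)$ be the number of listed pairs with
$\xi_a>\xi_{a'}$. If $\xi'_1,\dots,\xi'_n$ are independent and uniform on
$(0,1)$, then $D':=D(\xi')$ satisfies
\begin{equation}\label{D}
 \E D'=r/2,\qquad\P(D'=0)=\P(D'=r)=\rho .
\end{equation}

Let $B$ be a large integer, and put $x_a:=B^{-a-1}$ for $0\le a\le n$. For
each listed pair, form the three numbers $x_{a'}-x_a$, $-x_{a'}$ and $x_a$.
Denote all these numbers by $z_1,\dots,z_{3r}$. They have sum 0, and
$|z_j|<1/B$. For real $y$, put $\xi_a:=\{yx_a\}$ and
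$D:=D(\xi_1,\dots,\xi_n)$. Suppose that $\xi_1,\dots,\xi_n$ are distinct and
non-zero. Then no $yz_j$ is an integer. The three fractional parts $\{yz_j\}$
belonging to a pair have sum 2 if $\xi_a>\xi_{a'}$, and sum 1 otherwise. Hence
\begin{equation}\label{gadget}
 \sum_{j=1}^{3r}\floor{yz_j}=-r-D .
\end{equation}

Now let $y$ be uniform on $B^{n+1}$ consecutive points of a translate of
$\bbZ$. The last $n+1$ digits $\delta_0,\dots,\delta_n$ of $\floor y$ in base
$B$ are independent and uniform, and $\floor{B\xi_a}=\delta_a$. We can
therefore construct independent uniform variables $\xi'_0,\dots,\xi'_n$ with
$\floor{B\xi_a'}=\delta_a$. With probability at least $1-n^2/B$, the digits
$\delta_1,\dots,\delta_n$ are distinct and non-zero. We then call $y$
\emph{good}. For good $y$, \eqref{gadget} holds and $D=D'$.

\begin{proof}[Proof of Theorem~\ref{TH}]
(i) By Corollary~\ref{Csym} we may assume $\gamma>0$. Take $r\ge\gamma$, and
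put
\begin{gather*}
 g:=\ceil\gamma-1,\qquad\kappa:=\gamma-g\in(0,1],\qquad t:=r+2g,\\
 m:=2+t+3r=2(1+2r+g),\qquad M:=m+2t,\qquad\theta:=x_0=1/B .
\end{gather*}
Let party 1 have size $\theta$. Add $t$ parties of size $3\theta$, the $3r$
parties of sizes $\theta+z_j$, and one party of size $1-(M-1)\theta$. For
$B\ge M$ these $m$ sizes are positive. They have sum 1 and the common
denominator $B^{n+1}$. By \eqref{cond}, $b_1=\E\Delta_1$ when $N$ is uniform
on $\{1,\dots,B^{n+1}\}$. Put $y:=N+\gamma$.

Call $y$ \emph{regular} if it is good and the interval
$[\delta_0/B,(\delta_0+1)/B]$ contains no point $u$ with $2u\in\bbZ$ or
$Mu-\gamma\in\bbZ$. There are at most $M+4$ such points in $[0,1]$, so $y$ is
regular with probability at least $1-(n^2+2M+8)/B$.

Let $y$ be regular. Then none of the numbers $y(p_j-p_1)$, $j\ge2$, is an
integer. We argue as in \cite[Section 5]{J}. Admissibility gives
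$|s_j-s_1-y(p_j-p_1)|\le1$, and thus
$s_j-s_1-\floor{y(p_j-p_1)}\in\{0,1\}$. Summing over $j\ge2$, we find
\[
 s_1=\Bigl\lfloor\frac1m\Bigl(N-\sum_{j=2}^m\floor{y(p_j-p_1)}\Bigr)\Bigr\rfloor .
\]
By \eqref{gadget} and $y\theta=\floor{y\theta}+\xi_0$, the inner bracket
equals
\[
 r+D-t\floor{2y\theta}+\ceil{My\theta-\gamma}
 =m\floor{y\theta}+r+D+\ceil{\chi(\xi_0)-\gamma},
\]
where $\chi(u):=Mu-t\floor{2u}$. The function $\chi$ has slope $M$, and it
maps $[0,\frac12)$ onto $[0,\frac m2+t)$ and $[\frac12,1)$ onto
$[\frac m2,m+t)$. Since $r\ge\gamma$ and $2r+t<m$, the integer
$r+D+\ceil{\chi(\xi_0)-\gamma}$ lies in $[0,2m)$. It is at least $m$ exactly
when
\[
 \chi(\xi_0)>m-1-r-D+\gamma=\frac m2+t+\kappa-D .
\]
By regularity, $\ceil{\chi(\xi_0)-\gamma}=\ceil{\chi(\xi_0')-\gamma}$ and
$D=D'$. Consequently,
\begin{equation}\label{D1}
 \Delta_1=\gamma\theta-\xi_0+Y,
\end{equation}
where $Y$ is the indicator of the event $\chi(\xi'_0)>\frac m2+t+\kappa-D'$.

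We define $Y$ in this way also when $y$ is not regular, and compute its mean.
The threshold $\frac m2+t+\kappa-D'$ lies in $[\frac m2,m+t]$, and $\xi_0'$ is
independent of $D'$. Hence
\[
 M\E(Y\mid D')=(D'-\kappa)_++\frac m2+D'-\kappa .
\]
Here $(D'-\kappa)_+=D'-\kappa$ unless $D'=0$, when it is larger by $\kappa$.
By \eqref{D} and $M/2=m/2+r+2g$,
\[
 \E Y=\frac{m/2+r-2\kappa+\kappa\rho}M=\frac12+\frac{\kappa\rho-2\gamma}M .
\]
We always have $|\xi_0-\xi'_0|\le1/B$ and $|Y-\xi_0'|\le1$. Also
$|\Delta_1-\gamma\theta|\le2$, because $|\Delta_1-c_1|\le1$ by \eqref{proj}
and $\gamma\le m$. Using \eqref{D1} for regular $y$ and these bounds
otherwise, we obtain
\[
 \Bigl|b_1-\frac\gamma B-\frac{\kappa\rho-2\gamma}M\Bigr|
 \le\frac{3n^2+6M+25}B .
\]
Take $B$ to be the least integer greater than $2Mn!\,(3n^2+6M+25)/\kappa$.
Then $b_1$ determines the integer $\rho\,n!$ by rounding. The vote counts
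$B^{n+1}p_j$ can be computed in time polynomial in $n$, which proves (i).

(ii) Let $m:=3r+1$. Give party 1 the size $1/m$, and the other parties the
sizes $(1+z_j)/m$. Consider the moment when party 1 gets its $\nu$th seat,
with $\nu$ large, and put $y:=\nu-1+\beta$. For the party of size $(1+z_j)/m$,
the number in \eqref{yjr} is $\nu+yz_j$. So if $y$ is good, \eqref{gadget}
shows that the house size is $N_\nu=m\nu-r-D$, and then
$\Delta_1=(r+D)/m$.

For $N_\nu\le N<N_{\nu+1}$, the excess $\Delta_1$ is strictly decreasing in
$N$. Thus it takes the value $2r/m$ at most once in this block. For good $y$
it does so if and only if $D=r$. A period consists of $mB^{n+1}$ house sizes
and $B^{n+1}$ blocks. By \eqref{D},
\[
 \bigl|m\,\mu\{x:x_1=2r/m\}-\rho\bigr|\le n^2/B .
\]
With $B:=2n^2n!+1$, we again recover $\rho\,n!$ by rounding.
\end{proof}

\section{Apparentements}\label{Sapp}

Suppose that $m\ge3$ and that parties 1 and 2 form an apparentement. They are
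first treated as one party of size $p^*:=p_1+p_2$. The $N^*$ seats that they
win are then divided between them by the same method. Let $p':=p_1/p^*$, and
let $s_1'$ be the final number of seats of party 1. The seat excesses in the
two steps are
\[
 \Delta^*:=N^*-Np^*,\qquad\Delta':=s_1'-N^*p' .
\]
The mean gain of party 1 was conjectured in \cite[Section 8]{J}. The missing
point there, stated as Problem 8.5, is to rule out a correlation between the
two steps.

\begin{theorem}
Suppose that $p_1,\dots,p_m$ are linearly independent over $\bbQ$, and assume
\eqref{N}. Then $\Delta^*$ and $\Delta'$ are asymptotically independent. The
mean gain $\E(s_1'-s_1)$ converges to
\[
 (\beta-\tfrac12)\,p'(1-p^*)\qquad\text{and}\qquad
 \gamma\Bigl(\frac{m-2}{m-1}\,p'-\frac{m-2}{2m}\Bigr)
\]
for the $\beta$-linear divisor method and the $\gamma$-quota method,
respectively.
\end{theorem}

\begin{proof}
No non-trivial integer combination of $p_1,p^*,p_3,\dots,p_{m-1}$ is an
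integer. By \eqref{N}, the vector $N(p_1,p^*,p_3,\dots,p_{m-1})$ is thus
asymptotically uniform modulo $\bbZ^{m-1}$. We apply Lemma~\ref{Ltile} to the
first step. It shows that, outside a closed null set, $\Delta^*$ is a
continuous function of the last $m-2$ coordinates of this vector modulo 1.
Hence $Np_1$ modulo 1 is asymptotically uniform and independent of
$\Delta^*$. The same is then true for
\[
 \Delta'\equiv-N^*p'=-Np_1-p'\Delta^*\pmod1 .
\]
By \eqref{proj} for two parties, $\Delta'$ lies in a fixed interval of length
1, whose midpoint is given by \eqref{wc}. So $\Delta'$ is asymptotically
uniform on this interval and independent of $\Delta^*$.

Finally, $s_1'-s_1=p'\Delta^*+\Delta'-\Delta_1$. The means of $\Delta^*$,
$\Delta'$ and $\Delta_1$ converge to the values $c_i$ in \eqref{wc} for $m-1$,
$2$ and $m$ parties, and sizes $p^*$, $p'$ and $p_1$, respectively. Inserting
these values gives the result.
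\end{proof}

\end{document}
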